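\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Integers}{\mathbb{Z}}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\PSL}{PSL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[McShane's identity on expander surfaces]{McShane's identity on expander surfaces through Poisson approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how McShane's identity divides between pairs of pants with one cusp and with two cusps on large hyperbolic surfaces with a uniform spectral gap, answering a question of Gaster, Mart\'inez-Granado and Simon. When there are few short curves and arcs, the division is a universal function of the number of cusps over the square root of the genus. As an application, we calculate its limit on the modular curves $X_1(p)$.
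\end{abstract}

\maketitle

\section{Introduction}

At each cusp $c$ of a hyperbolic surface, McShane's identity \cite{McShane} writes the number $1$ as a sum over embedded pairs of pants. The terms are of two kinds, since a pair of pants may or may not contain a second cusp, and the same division runs through Mirzakhani's recursion for Weil--Petersson volumes \cite{Mirzakhani}. Write $h_{\neq}(c)$ for the mass of the pants with two cusps and $h_{=}(c)=1-h_{\neq}(c)$ for the rest. Gaster, Mart\'inez-Granado and Simon \cite{GMS} proved that $h_{=}=O(\log n/n)$ on the principal congruence surface $X(n)$, and deduced that its simple length spectrum has very large multiplicities. They then asked \cite[Question 1.18]{GMS} what happens to the ratio $\sum_c h_{=}(c)/\sum_c h_{\neq}(c)$ along a general expander family, and how it depends on the genus $g$ and the number of cusps $\nu$ through $g/\nu$.

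We show that the relevant quantity is $\nu/\sqrt g$. For an expander family with few closed geodesics and few cusp-to-cusp arcs of length $O(\log g)$, we prove (Theorem~\ref{thm:Main}) that at most cusps
\begin{equation*}
  h_{\neq}(c)=\Phi\Bigl(\frac{\nu}{2\pi\sqrt g}\Bigr)+o(1),
  \qquad \Phi(z)=\sqrt{\pi}\,z\,e^{z^2}\erfc(z).
\end{equation*}
The function $\Phi$ increases from $0$ to $1$. The modular curves $X_1(p)$ lie inside the transition, and on them the two-cusp pants carry about $68.6$ percent of the identity. Some condition on short curves is necessary: expansion alone allows either kind of pants to dominate, at any growth rate of $\nu\le g$ (Proposition~\ref{prop:Examples}). Short curves are also the only obstruction to the threshold. Once the pants with a cuff of length $O(\log g)$ are set aside, every expander family has its transition at $\sqrt g$, up to a logarithmic factor (Theorem~\ref{thm:All}). Our error terms are additive, so when the ratio tends to $0$ or $\infty$ we do not determine the rate.

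The reading of $h_{=}$ and $h_{\neq}$ in terms of the first loop made by a random geodesic ray is standard \cite{BT}, and its connection with mixing is pointed out in \cite[Remark 1.16]{GMS}. The appearance of $\sqrt g$ is a birthday effect. It was predicted for closed geodesics on random surfaces by Lipnowski and Wright \cite{LW} and proved there by Wu and Xue \cite{WX}. Dozier and Sapir \cite{DS} showed that on closed expanders with a lower bound on the systole, most geodesics much longer than $\sqrt g\log g$ are not simple. Here we need the exact rate of such crossings, and its competition with the rate of capture by a cusp.

In Section~\ref{sect:Rays} we show that well separated pieces of a random ray can be replaced by independent random segments. The constants depend only on the spectral gap, and no bound on the systole is needed.

Section~\ref{sect:McShane} recalls the geometric form of McShane's identity and bounds the contribution of pants with a short cuff.

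Finally, in Section~\ref{sect:Masses} we calculate the two masses by Poisson approximation and work out the examples.

\section{Geodesic rays with a spectral gap}
\label{sect:Rays}

Let $Y=\Gamma\backslash\mathbb H$ be a connected, oriented, complete hyperbolic surface of genus $g$ with $\nu\ge1$ cusps and area $A=2\pi(2g-2+\nu)$. Let $\lambda_1(Y)$ be the bottom of the spectrum of the Laplacian on functions of mean zero. We fix $\lambda>0$ and always assume that $\lambda_1(Y)\ge\lambda$ and that $A$ is large. An \emph{expander family} is a sequence of such surfaces with $A\to\infty$. The letter $C$ denotes positive constants depending only on $\lambda$.

Place a cusp $c$ at $\infty$, with stabilizer generated by $\zeta\mapsto\zeta+1$. We call these \emph{standard coordinates}, and call $\log(2\operatorname{Im}\zeta)$ the \emph{depth}. The points of nonnegative depth project to a horoball $B_c$ of area $2$ and boundary length $2$. These horoballs are embedded and disjoint, and we put $B=\bigcup_cB_c$. The \emph{random ray} from $c$ is the unit speed geodesic $\sigma:\Reals\to Y$ which comes straight out of $c$, with $\sigma(0)$ uniformly distributed on $\partial B_c$.

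Let $m$ be the Liouville probability measure on the unit tangent bundle $X=\Gamma\backslash\PSL_2(\Reals)$. A \emph{Liouville segment} is a geodesic segment of prescribed length whose initial vector has law $m$. Set
\begin{equation*}
  a=\frac{2}{\pi A},\qquad b=\frac{2\nu}{\pi A}.
\end{equation*}
By Crofton's formula \cite{Santalo}, a Liouville segment of length $L$ crosses a fixed curve of length $L'$ on average $aLL'$ times. In particular it enters $B$ on average $bL$ times. Unfolding to the cyclic cover of a cusp, the expected number of lifts of a horoball of area $w$ that it meets is
\begin{equation}
  \frac{w}{A}\Bigl(1+\frac{L}{\pi}\Bigr).
  \label{eqn:Horoball}
\end{equation}

Our aim is the following approximation.

\begin{theorem}
\label{thm:Coupling}
There is a constant $C_0\ge30$, depending only on $\lambda$, with the following property. Put $\tau=C_0\log A$ and $\delta=A^{-10}$. Let $I_0=[0,t_0],I_1,\ldots,I_N$ be closed intervals in $[0,A]$, in increasing order and at distance at least $\tau$ from each other; $t_0=0$ is allowed. Then the random ray $\sigma$ from any cusp can be coupled with independent random geodesic segments $\eta_j:I_j\to Y$, of which $\eta_1,\ldots,\eta_N$ are Liouville, so that with probability at least $1-A^{-5}$:
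\begin{enumerate}
\item[(i)] $\sigma|_{I_j}$ and $\eta_j$ have lifts which stay within distance $\delta$, for every $j$;
\item[(ii)] for $i\neq j$, $\sigma(I_i)$ meets $\sigma(I_j)$ if and only if $\eta_i$ meets $\eta_j$;
\item[(iii)] for $j\ge1$ and every cusp $c'$, $\sigma(I_j)$ meets $B_{c'}$ if and only if $\eta_j$ does, and in that case it reaches depth at least $\delta$.
\end{enumerate}
\end{theorem}

Write $v\mapsto va_t$ for the geodesic flow and $v\mapsto vu_s$ for the unstable horocycle flow, so that $u_sa_t=a_tu_{e^ts}$. Let $Q_\epsilon$ be the closed $\epsilon$-ball about the identity in the weak stable subgroup. For small $\epsilon$ and $w\in vQ_\epsilon$, the geodesics of $v$ and $w$ have lifts which stay within $C\epsilon$ for all positive time. The spectral gap enters only through exponential mixing \cite{Ratner, Matheus}: there is $\kappa=\kappa(\lambda)>0$ such that for $t\ge0$
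\begin{equation}
  \Bigl|\int f_1(va_t)f_2(v)\,dm-\int f_1\,dm\int f_2\,dm\Bigr|
  \le Ce^{-\kappa t}\|f_1\|\,\|f_2\|,
  \label{eqn:Mixing}
\end{equation}
where $\|\cdot\|$ is the $L^2(m)$ Sobolev norm of order $3$.

We use two consequences of the thick--thin decomposition. The points of injectivity radius less than $\epsilon$ have area at most $C\epsilon A$. The injectivity radius, when small, changes by a bounded factor over a bounded distance.

The main step in the proof is a lemma, which uses Margulis's thickening argument (see \cite{KM}). For the rest of this section $\epsilon=A^{-11}$.

\begin{lemma}
\label{lem:Step}
If $C_0$ is large enough, the following holds. Let $v\in X$ be based at a point of injectivity radius at least $\epsilon$, let $J\ni0$ be an interval of length between $1$ and $2$, and let $t\ge\tau/2$. Then the law $\mu$ of $vu_sa_t$, for $s$ uniform in $J$, satisfies
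\begin{equation*}
  \mu(S)\le m(SQ_\epsilon)+\epsilon\qquad\text{for every closed }S\subset X.
\end{equation*}
\end{lemma}

\begin{proof}
Choose smooth probability densities $\phi_1$ on $[-1,1]$ and $\phi_2$ on $Q_\epsilon$, compactly supported in the interiors, with derivatives of order at most $3$ bounded by $\epsilon^{-C}$. Put
\begin{equation*}
  f(w)=\iint \mathbf 1_{SQ_\epsilon}(wu_sq)\,\phi_1(s)\phi_2(q)\,ds\,dq.
\end{equation*}
This is the convolution of a bounded function with a smooth kernel on $\PSL_2(\Reals)$. Hence its derivatives of order at most $3$ are bounded by $\epsilon^{-C}$, whatever the geometry of $Y$. Also $\int f\,dm=m(SQ_\epsilon)$ and $f(w)\ge\int\mathbf 1_S(wu_s)\phi_1(s)\,ds$. Since $\mu$ is uniform on a horocyclic segment of length at least $e^t$, we get
\begin{equation*}
  \mu(S)\le\int f\,d\mu+2e^{-t}.
\end{equation*}

Now let $\epsilon'<\epsilon$. Choose $s$ from a smooth density within $\epsilon'$ of the uniform density on $J$ in total variation, and $q$ from a smooth density on $Q_{\epsilon'}$. Let $\Psi\,dm$ be the law of $vu_sq$. At most $C\epsilon^{-2}$ sheets of $\PSL_2(\Reals)\to X$ overlap on its support, so we can arrange that $\|\Psi\|\le A(\epsilon')^{-C}$. Since $a_{-t}qa_t$ is within $C\epsilon'$ of the identity,
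\begin{equation*}
  \int f\,d\mu=\int f(wa_t)\Psi(w)\,dm+O(\epsilon'\epsilon^{-C}).
\end{equation*}
Take $\epsilon'$ to be a large fixed power of $\epsilon$ and apply \eqref{eqn:Mixing}. All the errors are less than $\epsilon/3$ once $C_0$ is large.
\end{proof}

We now prove Theorem~\ref{thm:Coupling}. The successive couplings follow the scheme of Berkes and Philipp \cite{BP}.

\begin{proof}
The vectors $\dot\sigma(0)$ form a closed unstable horocycle of length $2$. Write $I_j=[s_j,t_j]$ and $r_j=t_{j-1}+\tau/2$ for $1\le j\le N+1$. Let $\mathcal F_j$ be the dyadic partition of the horocycle into arcs of length in $[e^{-r_j},2e^{-r_j})$. These partitions are nested. Two rays in the same atom of $\mathcal F_j$ stay within $\epsilon$ during $[0,t_{j-1}]$, and at time $r_j$ the atom is an unstable segment of length between $1$ and $2$. Call the atom \emph{good} if the midpoint of this segment has injectivity radius at least $\epsilon$. Lemma~\ref{lem:Step}, applied to the whole horocycle and a thin part of $Y$, shows that the atoms of $\mathcal F_j$ which are not good have total probability at most $C\epsilon$.

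On a good atom, Lemma~\ref{lem:Step} applies to the conditional law $\mu$ of $\dot\sigma(s_j)$. By Strassen's theorem \cite[Theorem 11]{Strassen}, its conclusion gives a coupling of $\dot\sigma(s_j)$ with a vector $w_j$ of law $m$ such that $w_j\in\dot\sigma(s_j)Q_\epsilon$ except with probability $\epsilon$. On the other atoms take $w_j$ to be an independent vector of law $m$.

Using fresh randomness, draw $w_j'$ from the conditional law of $w_j$ given $\mathcal F_{j+1}$, and let $\eta_j$ have initial vector $w'_j$. Let $\eta_0$ be the restriction to $I_0$ of the middle ray in the atom of $\mathcal F_1$. The segments $\eta_0,\ldots,\eta_{j-1}$ depend only on $\mathcal F_j$ and on earlier randomness, and given these, $w_j'$ has law $m$. Hence the segments are independent. Except with probability $C\epsilon$, the segment $\eta_j$ stays within $C\epsilon$ of some ray in the atom of $\mathcal F_{j+1}$ containing $\sigma$, and therefore within $\delta$ of $\sigma$. This gives (i).

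Suppose that (i) holds and (ii) fails. Work with lifts, and slide the endpoints of $\eta_i,\eta_j$ to those of $\sigma|_{I_i},\sigma|_{I_j}$. Two geodesic segments can begin or cease to meet only when an endpoint of one lies on the other. By convexity of distance, an endpoint of one of $\eta_i,\eta_j$ is then within $2\delta$ of the other. One of the two is Liouville and they are independent, so this has probability at most $C\delta$.

If (i) holds and (iii) fails, the greatest depth of $\eta_j$ relative to some lifted horoball lies in $[-2\delta,2\delta]$. By \eqref{eqn:Horoball} with $w=2e^{\pm2\delta}$, this has probability at most $C\delta A$. As $N\le A$, the total probability of failure is $O(A^2\delta)$.
\end{proof}

\section{McShane's identity using random rays}
\label{sect:McShane}

Almost surely the random ray from $c$ is not simple. Let $T$ be the first time at which $\sigma(T)=\sigma(s)$ for some $s<T$. We call $\sigma|_{[s,T]}$ the \emph{first loop}. A regular neighbourhood of $\sigma((-\infty,T])$ is a pair of pants. It is isotopic to a unique embedded pair of pants $P(\sigma)$ whose ends are $c$ and two \emph{cuffs} $\gamma_1,\gamma_2$, each a closed geodesic or another cusp. The first loop is homotopic to one of the cuffs, and we call it \emph{peripheral} if that cuff is a cusp. Let $\ell_1,\ell_2$ be the lengths of the cuffs, a cusp having length $0$.

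\begin{theorem}[McShane \cite{McShane}; see also \cite{BT}]
For each embedded pair of pants $P$ with an end at $c$,
\begin{equation*}
  \Prob\bigl(P(\sigma)=P\bigr)=\frac{2}{1+e^{(\ell_1+\ell_2)/2}}.
\end{equation*}
\end{theorem}

This mass divides between the two cuffs as follows:
\begin{equation}
  \Prob\bigl(P(\sigma)=P\text{ and the first loop is homotopic to }\gamma_i\bigr)
  =\frac{e^{-\ell_i/2}}{\cosh\frac{\ell_1}{2}+\cosh\frac{\ell_2}{2}}.
  \label{eqn:Split}
\end{equation}
Indeed, in standard coordinates, if the first loop has holonomy $\gamma$ then the endpoint of $\sigma$ lies between $\gamma(\infty)$ and the attracting (or parabolic) fixed point of $\gamma$. This interval has length $e^{-\ell_i/2}/|k|$, where $k$ is the lower left entry of $\gamma$, and $|k|=2\cosh\frac{\ell_1}{2}+2\cosh\frac{\ell_2}{2}$ by \cite[Lemma 2.2]{GMS}. The loop has two possible orientations. So the right side of \eqref{eqn:Split} is an upper bound, and the two bounds add up to McShane's term.

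Thus $h_{\neq}(c)$ is the probability that $P(\sigma)$ has two cusps. Given $R>0$, let $h^{\le R}_{\neq}(c)$ and $h^{\le R}_{=}(c)$ be the contributions of pants having a geodesic cuff of length at most $R$. Let $h^{>R}_{\neq}(c)$ and $h^{>R}_{=}(c)$ be the remaining contributions.

An \emph{arc} is an oriented geodesic $\alpha$ from a cusp to a cusp, not necessarily simple. Its length $\ell(\alpha)$ is the distance between the lifted horoballs at its two ends. We measure short curves and arcs by
\begin{equation*}
  W(R)=\sum_{\ell(\gamma)\le R}\frac{\ell(\gamma)}{e^{\ell(\gamma)}-1},\qquad
  U_c(R)=\sum_{\ell(\alpha)\le R}e^{-\ell(\alpha)},\qquad U(R)=\sum_cU_c(R),
\end{equation*}
where $\gamma$ runs over simple closed geodesics and $\alpha$ over arcs starting at $c$. In standard coordinates, the horoball at the far end of $\alpha$ is a disc of diameter $\frac12e^{-\ell(\alpha)}$. Therefore
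\begin{equation}
  \Prob\bigl(\sigma\text{ meets }B\text{ during }(0,R]\bigr)\le\tfrac12U_c(R).
  \label{eqn:Shadow}
\end{equation}

A pair of pants with two cusps and a cuff of length $\ell$ contains a unique simple arc $\alpha$ from $c$ to the other cusp, and by \cite[Lemma 2.2]{GMS}
\begin{equation}
  1+\cosh(\ell/2)=2e^{\ell(\alpha)}.
  \label{eqn:Trace}
\end{equation}
By \eqref{eqn:Split}, its mass is $\frac12e^{-\ell(\alpha)}(1+e^{-\ell/2})$, and peripheral loops account for $\frac12e^{-\ell(\alpha)}$ of it.

The second inequality below is a truncated version of \cite[Proposition 1.13]{GMS}, and is proved in the same way.

\begin{lemma}
\label{lem:Short}
We have $h^{\le R}_{\neq}(c)\le U_c(R)$ and $\sum_ch^{\le R}_{=}(c)\le3W(R)$.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eqn:Trace}, which gives $\ell(\alpha)\le\ell/2$.

For the second, fix a simple closed geodesic $\gamma$ of length $x$. Consider the one-cusp pants, at all cusps, having $\gamma$ as one cuff and a second cuff of length $y\ge x$. Such a pair of pants has mass $2u$, where $u=(1+e^{(x+y)/2})^{-1}$. Cut $Y$ along $\gamma$. At each of the two new boundary components, Mirzakhani's identity \cite[Theorem 4.2]{Mirzakhani} expresses $x$ as a sum of positive terms, and our pair of pants contributes
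\begin{equation*}
  \mathcal R(x,0,y)=2\log\bigl(1+(e^x-1)u\bigr)\ge2\log2\cdot(e^x-1)u.
\end{equation*}
The inequality holds because $(e^x-1)u\le1$. Hence these pants have total mass at most $3x/(e^x-1)$. Now sum over $\gamma$.
\end{proof}

We end the section by relating peripheral loops to visits to $B$.

\begin{lemma}
\label{lem:Loops}
If the first loop is peripheral, then $\sigma$ meets $B$ at a time in $(0,T)$. Conversely, if an excursion of $\sigma$ into $B$ has its deepest point at time $t>0$ and depth at least $\delta$, then $T\le t+\tau$.
\end{lemma}

\begin{proof}
In standard coordinates at a cusp, a geodesic which is a semicircle of radius $r$ has greatest depth $\log2r$. It crosses its unit translate if and only if $2r>1$. If its highest point is reached at time $t$, the resulting loop occupies the times within $\artanh(1/2r)$ of $t$. Both statements follow, since $\artanh(e^{-\delta})\le\frac12\log(1+2/\delta)\le\tau$.
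\end{proof}

\section{Calculating the two masses}
\label{sect:Masses}

The strategy is to cut the ray into blocks of length $K$, somewhat longer than $\tau$, and to compare two events: a block falls into a cusp, or it crosses an earlier block. Let $p_1$ be the probability that a Liouville segment of length $K$ meets $B$. Let $p_2$ be the probability that two independent such segments meet. We first calculate these numbers.

\begin{lemma}
\label{lem:Cusp}
We have $bK\bigl(1-\frac32U(K)/\nu\bigr)\le p_1\le bK(1+\pi/K)$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{eqn:Horoball}. If $Z$ is the number of entries into $B$, then $\mathbb EZ=bK$ and $p_1\ge\mathbb EZ-\mathbb E\binom Z2$. It suffices to show that a typical entry is followed within time $K$ by at most $\frac32U(K)/\nu$ further entries on average.

A typical entry takes place at a uniformly chosen cusp. In standard coordinates the geodesic is a semicircle of radius $r>1/2$, whose forward endpoint $x$ is uniform modulo $1$. Suppose that within time $K$ it meets another horoball, of diameter $d=\frac12e^{-\ell(\alpha)}\le\frac12$. Then $\ell(\alpha)\le K$. The meeting takes place on the descending half of the semicircle at height at most $d$, hence at horizontal distance at most $d^2/r\le d$ from $x$. So $x$ is within $3d/2$ of the base point of that horoball. The arc $\alpha$ thus contributes at most $3d=\frac32e^{-\ell(\alpha)}$, as required.
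\end{proof}

\begin{lemma}
\label{lem:Cross}
Even conditionally on one of the two segments, the probability that they meet is at most $aK^2$. If $K\to\infty$, $K\le\log^2A$ and $\nu+W(K)=O(A^{2/3})$, then $p_2=(1+o(1))aK^2$.
\end{lemma}

\begin{proof}
The first statement is Crofton's formula. For the second, it suffices to show that a typical crossing is the only one, with probability tending to $1$. A typical crossing takes place at a uniform point $y\in Y$, and the two directions there have density $\frac\pi2|\sin|$ of their difference with respect to independent uniform directions. A second crossing requires an element $\gamma\neq1$ with $d=d(\tilde y,\gamma\tilde y)\le2K$, such that the first geodesic through $\tilde y$ meets the $\gamma$-translate of the second.

Two rays, leaving the ends of a segment of length $d$ on the same side at interior angles $\beta$ and $\beta'$, meet if and only if $\tan(\beta/2)\tan(\beta'/2)<e^{-d}$. So a given $\gamma$ contributes at most $C(1+d)e^{-d}$ to the probability.

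Put $r=3\log K$, and suppose that the injectivity radius at $y$ is at least $r$. The orbit of $\tilde y$ is then $2r$-separated. By the law of cosines, two orbit points with $k\le d<k+1$ subtend an angle of at least $e^{r-k}/C$ at $\tilde y$, so there are at most $Ce^{k-r}$ of them. Summing over $k\le2K$, the probability of a second crossing is at most $CK^2e^{-r}=C/K$.

At any other point the shortest essential loop is simple and has length less than $2r$. It is homotopic to a cusp, or to one of at most $e^{2r}W(K)$ simple closed geodesics. In the cyclic cover belonging to any one of these classes, the points displaced by less than $2r$ have area at most $4\sinh r$. The exceptional points therefore have area at most $CK^9(\nu+W(K))=o(A)$.
\end{proof}

Combining these calculations with Theorem~\ref{thm:Coupling} gives the limit law. Note that with $z=\nu/\sqrt{\pi A}$,
\begin{equation}
  \int_0^\infty b\,e^{-bt-at^2/2}\,dt=2z\int_0^\infty e^{-2zu-u^2}\,du=\Phi(z).
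  \label{eqn:Phi}
\end{equation}

\begin{theorem}
\label{thm:Main}
Consider an expander family with $\nu=o(A/\log A)$, and suppose that for every fixed $D>0$
\begin{equation*}
  W(D\log A)=o(\nu+\sqrt A),\qquad U(D\log A)=o(\nu).
\end{equation*}
Then
\begin{equation*}
  \frac1\nu\sum_c\Bigl|h_{\neq}(c)-\Phi\Bigl(\frac{\nu}{\sqrt{\pi A}}\Bigr)\Bigr|\longrightarrow0.
\end{equation*}
In particular, if $\nu/(2\pi\sqrt g)\to z\in[0,\infty]$, then
\begin{equation*}
  \frac{\sum_ch_{=}(c)}{\sum_ch_{\neq}(c)}\longrightarrow\frac{1}{\Phi(z)}-1,
\end{equation*}
where the limit is $\infty$ for $z=0$ and $0$ for $z=\infty$.
\end{theorem}

\begin{proof}
By a diagonal argument we may choose $K\le\log^2A$ with
\begin{equation*}
  \tau=o(K),\qquad \nu K=o(A),\qquad W(2K)=o(\nu+\sqrt A),\qquad U(2K)=o(\nu).
\end{equation*}
Fix $M\ge1$. Put $\theta=A/(\nu+\sqrt A)$ and $N=\lceil M\theta/K\rceil$. Then $N\to\infty$, and
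\begin{equation}
  NbK\le CM,\qquad N^2aK^2\le CM^2,\qquad NbK+\tfrac12N^2aK^2\ge M/13.
  \label{eqn:Scales}
\end{equation}
Divide time into \emph{pieces} $I_0,G_0,I_1,G_1,\ldots,I_N,G_N$, in this order and starting at $0$. The blocks $I_j$ have length $K$ and the gaps $G_j$ have length $\tau$. Two non-adjacent pieces are at distance at least $\tau$. All terms $o(1)$ below are for fixed $M$ and are uniform in $c$.

\emph{Step 1: negligible events.} We discard the rays for which one of the following happens.
\begin{enumerate}
\item[(a)] The ray meets $B$ during $(0,K]$.
\item[(b)] It meets $B$ during a gap.
\item[(c)] It meets $B_c$ during one of $I_1,\ldots,I_N$.
\item[(d)] The images of two non-adjacent pieces meet, and one of these pieces is a gap or $I_0$.
\end{enumerate}
By \eqref{eqn:Shadow}, event (a) has probability at most $U_c(K)$. For the others, apply Theorem~\ref{thm:Coupling} to one or two pieces at a time, and use \eqref{eqn:Horoball} and Crofton's formula. Up to an error $O(N^2A^{-5})$, the three probabilities are at most
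\begin{equation*}
  \frac{CN\nu\tau}{A},\qquad \frac{CNK}{A},\qquad Ca(K+N\tau)NK.
\end{equation*}
Each tends to zero, by \eqref{eqn:Scales} and $\tau=o(K)$. We then couple $\sigma|_{I_1},\ldots,\sigma|_{I_N}$ with independent Liouville segments $\eta_1,\ldots,\eta_N$, and discard the event that the conclusion of Theorem~\ref{thm:Coupling} fails. The total probability discarded is at most $U_c(K)+o(1)$.

\emph{Step 2: the independent model.} Let $J_1$ be the first $j$ such that $\eta_j$ meets $B$. Let $J_2$ be the first $j$ such that $\eta_j$ meets some $\eta_i$ with $1\le i<j$. Either is $\infty$ if there is no such index. Lemma~\ref{lem:Cusp} gives $Np_1=NbK+o(1)$. We also have $N^2p_2=N^2aK^2+o(1)$. For $\nu\le A^{2/3}$ this is Lemma~\ref{lem:Cross}, and for $\nu>A^{2/3}$ both sides tend to zero.

Consider the indicators $\xi_j$ of ``$\eta_j$ meets $B$'' and $\xi_{ij}$ of ``$\eta_i$ meets $\eta_j$''. Call two indicators neighbours if they share an index. Each indicator is independent of the family of its non-neighbours. By the Chen--Stein theorem \cite[Theorem 2]{AGG}, their joint law is then within $C(\Sigma_1+\Sigma_2)$, in total variation, of that of independent Poisson variables with the same means. Here $\Sigma_1$ is the sum of $\mathbb E\xi\,\mathbb E\xi'$ over pairs of neighbours, including $\xi=\xi'$, and $\Sigma_2$ is the sum of $\mathbb E\xi\xi'$ over pairs of distinct neighbours. Conditioning on the shared segment and using the first part of Lemma~\ref{lem:Cross}, we find
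\begin{equation*}
  \Sigma_1+\Sigma_2\le C\bigl(N(bK)^2+N^2(bK)(aK^2)+N^3(aK^2)^2\bigr)\le CM^4/N.
\end{equation*}
It follows that
\begin{align*}
  \Prob(J_1<J_2)&=\sum_{j=1}^N(1-e^{-p_1})\,e^{-(j-1)p_1-\binom j2p_2}+o(1)\\
  &=\int_0^{NK}b\,e^{-bt-at^2/2}\,dt+o(1).
\end{align*}
In the same way $\Prob(J_1=J_2<\infty)=o(1)$ and $\Prob(J_1=J_2=\infty)\le e^{-M/13}+o(1)$. By \eqref{eqn:Phi} and \eqref{eqn:Scales}, both $\Prob(J_1<J_2)$ and $1-\Prob(J_2<J_1)$ are within $e^{-M/13}+o(1)$ of $\Phi=\Phi(\nu/\sqrt{\pi A})$.

\emph{Step 3: the first loop.} Take a ray which has not been discarded. If $J_2<J_1$, it crosses itself before meeting $B$ at any positive time. By Lemma~\ref{lem:Loops} its first loop is not peripheral. By \eqref{eqn:Split}, non-peripheral loops in two-cusp pants have total probability at most $h^{\le K}_{\neq}(c)+e^{-K/2}$. With Lemma~\ref{lem:Short}, this gives
\begin{equation}
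  h_{\neq}(c)\le\Phi+2U_c(K)+e^{-M/13}+o(1).
  \label{eqn:Upper}
\end{equation}

Suppose instead that $J_1<J_2$. The ray reaches depth $\delta$ during $I_{J_1}$, and by (b) the whole excursion lies in that block. By Lemma~\ref{lem:Loops}, $T$ is at most the end of $G_{J_1}$. Let $[s,T]$ be the first loop. We have $s>0$, since otherwise $\sigma(T)\in B_c$, which (a), (b) and (c) exclude. If $s$ and $T$ lay in non-adjacent pieces, then by (d) both pieces would be blocks with indices between $1$ and $J_1$, and so $J_2\le J_1$. Hence $T-s\le2K$. The first loop is therefore peripheral or homotopic to a closed geodesic of length at most $2K$, and
\begin{equation}
  h_{\neq}(c)\ge\Phi-h^{\le2K}_{=}(c)-U_c(K)-e^{-M/13}-o(1).
  \label{eqn:Lower}
\end{equation}

It is enough to prove the theorem along subsequences on which $\nu/\sqrt A$ tends to zero or is bounded below. In the first case $\Phi\to0$, and \eqref{eqn:Upper} suffices. In the second, $W(2K)=o(\nu)$, so the average of $h_{=}^{\le2K}(c)$ tends to zero by Lemma~\ref{lem:Short}. In both cases we average over $c$ and let $M\to\infty$. The last assertion follows because $A\sim4\pi g$.
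\end{proof}

\begin{corollary}
On the modular curve $X_1(p)$, as the prime $p$ tends to infinity,
\begin{equation*}
  \frac1\nu\sum_ch_{\neq}(c)\longrightarrow
  \sqrt{\frac6\pi}\;e^{6/\pi^2}\erfc\Bigl(\frac{\sqrt6}{\pi}\Bigr)\approx0.686.
\end{equation*}
\end{corollary}

\begin{proof}
For $p\ge5$ the group is torsion free, $A=\pi(p^2-1)/6$ and $\nu=p-1$. Thus $\nu/\sqrt{\pi A}\to\sqrt6/\pi$. Selberg's theorem \cite{Selberg} gives $\lambda_1\ge3/16$. The sheets of the cover of the modular orbifold are indexed by $(\mathbb F_p^2\setminus0)/\pm1$. We check the two hypotheses with $R=D\log A$.

An element of $\PSL_2(\Integers)$ of trace $t>2$ fixes a sheet only if $t\equiv\pm2\pmod p$. It fixes at most $p$ sheets unless it is trivial modulo $p$, in which case $t\equiv\pm2\pmod{p^2}$. By the class number formula (see \cite{Sarnak}), the primitive lengths of the conjugacy classes of trace $t$ have sum $O_\varepsilon(t^{1+\varepsilon})$. Counting all closed geodesics, simple or not, we obtain
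\begin{equation*}
  W(R)\ll_\varepsilon\sum_{2<t\le2\cosh(R/2)}t^{\varepsilon-1}
  \bigl(p\,\mathbf 1_{t\equiv\pm2\,(p)}+p^2\,\mathbf 1_{t\equiv\pm2\,(p^2)}\bigr)
  \ll_\varepsilon Re^{\varepsilon R/2}.
\end{equation*}
This is $o(p)$ if $\varepsilon$ is small in terms of $D$.

On the modular orbifold there are at most $k$ arcs from $\infty$ to a fraction with denominator $k$. A lift of such an arc joining cusps of widths $w_1,w_2\in\{1,p\}$ has $e^{-\ell}=4/(k^2w_1w_2)$. The sheets with $w_i=1$ come from a line in $\mathbb F_p^2$, and the two lines coincide exactly when $p\mid k$. So the sum of $1/(w_1w_2)$ over all lifts is at most $2$ if $p\nmid k$, and at most $p$ otherwise. Hence
\begin{equation*}
  U(R)\le\sum_{k\le2e^{R/2}}\frac4k\,(2+p\,\mathbf 1_{p\mid k})=O(R)=o(p).\qedhere
\end{equation*}
\end{proof}

We turn to arbitrary expander families. Here the short pants can be arranged at will, so that no formula in $g$ and $\nu$ alone is possible.

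\begin{proposition}
\label{prop:Examples}
For each $\varepsilon>0$ there is $\lambda>0$ with the following property. For all large $g$ and all $1\le\nu\le g$, there is a surface of genus $g$ with $\nu$ cusps, $\lambda_1\ge\lambda$, and $h_{=}(c)\ge1-\varepsilon$ at every cusp. If $\nu$ is even, there is also one with $h_{\neq}(c)\ge1-\varepsilon$ at every cusp.
\end{proposition}

\begin{proof}
We use Buser's construction \cite{Buser}. Take a cubic expander graph with $2g-2$ vertices. For the first surface, subdivide $\nu$ of its edges once. For the second, subdivide $\nu/2$ edges once and attach a leaf at each new vertex. These graphs are again uniform expanders. Replace each vertex of degree $k$ by a pair of pants with $k$ cuffs of length $\varepsilon$ and $3-k$ cusps, and glue without twisting.

The union of two adjacent pants satisfies a Poincar\'e inequality with a constant depending only on $\varepsilon$. Applying the Poincar\'e inequality of the graph to the averages of a function over the pants, we get $\lambda_1\ge\lambda(\varepsilon)$. At each cusp, the pair of pants containing it has mass at least $2/(1+e^{\varepsilon})\ge1-\varepsilon$. It has one cusp on the first surface and two on the second.
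\end{proof}

The long pants, on the other hand, always obey the threshold.

\begin{theorem}
\label{thm:All}
Consider any expander family, and put $R=10\tau=10C_0\log A$.
\begin{enumerate}
\item[(i)] If $\nu=o(\sqrt A/\log A)$, then $\max_ch^{>R}_{\neq}(c)\to0$.
\item[(ii)] If $\sqrt A\log A=o(\nu)$, then $\max_ch^{>R}_{=}(c)\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $M\ge1$, to be sent to infinity at the end.

(i) Choose an absolute constant $r_0\le1$ such that at least half the area of $Y$ has injectivity radius greater than $r_0$. Two segments of length $r_0$ which cross at such a point cross only once. So two independent Liouville segments of this length meet with probability at least $ar_0^2/2$. Apply Theorem~\ref{thm:Coupling} to $N=\lceil M\sqrt A\rceil$ intervals of length $r_0$, separated by gaps of length $\tau$. The number of pairs of segments which meet has mean $\mu\ge M^2/C$ and variance at most $\mu+CN^3/A^2$. By Chebyshev's inequality, $T\le H=3M\tau\sqrt A$ except with probability $C/M^2+o(1)$.

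By \eqref{eqn:Split}, at least half of $h_{\neq}^{>R}(c)$ comes from peripheral loops. For such a loop, the path which follows $\sigma$ to the deepest point of the loop and then goes straight into the cusp is isotopic to the arc $\alpha$ of \eqref{eqn:Trace}. That point is therefore reached at a time at least $\ell(\alpha)\ge R/2-\log4\ge\tau$. So either $T>H$, or $\sigma$ meets $B$ during $[\tau,H]$. The latter has probability at most $C\nu H/A+A^{-5}=o(1)$, by Theorem~\ref{thm:Coupling} and \eqref{eqn:Horoball}.

(ii) With probability at least $\nu/(CA)$, a Liouville segment of length $1$ lies in $B$ with both endpoints at depth between $1$ and $1.1$. Any geodesic which is $\delta$-close to such a segment reaches the deepest point of its excursion within a bounded time, and then crosses itself within a bounded time. Apply Theorem~\ref{thm:Coupling} to $\lceil MA/\nu\rceil$ unit intervals, separated by gaps of length $\tau$. We find that $T\le H=CM\tau A/\nu$ except with probability $e^{-M/C}+o(1)$. Note that $H=o(\sqrt A)$.

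Suppose that $T\le H$ and that both cuffs of $P(\sigma)$ are longer than $R$. Let $[s,T]$ be the first loop. If $s\ge0$, then $T-s>R$. Cut $[0,H]$ into intervals of length $\tau$; the images of two non-adjacent ones must meet. By Theorem~\ref{thm:Coupling} and Crofton's formula, this has probability at most $CaH^2+H^2A^{-5}=o(1)$.

If $s<0$, then $\sigma(T)\in B_c$. The part of the loop in $B_c$ through its base point is a simple arc, so it is homotopic to an arc of $\partial B_c$ of length at most $2$. The loop is thus homotopic to a curve of length at most $T+2$, which forces $T\ge\tau$. Hence $\sigma$ meets $B_c$ during $[\tau,H]$, and this has probability at most $CH/A+A^{-5}=o(1)$.
\end{proof}

\end{document}
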